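# Sharp quantities are exponentially rare

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kochen–Specker theorem says that no experiment assigns sharp values to all Hermitian quantities of a quantum system. Nevertheless, by a result of Clifton and Kent, the sharp quantities can be dense. We determine, up to a constant factor in the exponent, how large their measure can be.

For a system with $d\ge3$ levels and any unitarily invariant distribution of nondegenerate quantities, those that are sharp in a given experiment have inner measure at most $e^{-cd}$, with an absolute constant $c>0$. The measure $d\,2^{1-d}$ is attained. The experiment need not be measurable, and no sum or product rule is imposed on unsharp quantities. The main tool is a hitting theorem for random sign changes in the orthogonal group.

**Keywords:** Brascamp–Lieb inequality, contextuality, experiment, hidden variables, isoperimetry, Kochen–Specker theorem, random reflections, sharpness

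**MSC Classification:** primary 81P13, secondary 60B15, 05D05

## 1 Introduction

> *Given that it is impossible to colour all of Hilbert space according to the Kochen-Specker rules we ask: how much of it can be coloured?*
> Ingemar Bengtsson, 2012 [4]

Neumaier [18] models an experiment as a partial assignment of reference values to quantities. A quantity is sharp if these values respect its arithmetic. His no-go theorem [18, Theorem 9.1], a form of the results of Kochen & Specker [13], Mermin [16] and Peres [19], shows that total sharpness is impossible. This is his ground for replacing sharp values by expectations. He also records a limitation: Clifton & Kent [8], building on Meyer [17], make a dense set of quantities sharp.

Neither result says how much of a quantum system can be sharp. We show that the largest possible fraction is $e^{-\Theta(d)}$ in dimension $d$. This gives the no-go theorem its optimal order of magnitude.

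Quantitative versions have been studied before. Appleby [1] showed, by rotating a finite uncolourable configuration, that a positive fraction of all directions must remain without a value. Granström [11] extended his cap colouring to higher dimensions and asked about the fraction of coloured bases; see also Bengtsson [4]. Simmons [22] bounded the fraction of projections that need context-dependent values. Ramanathan, Liu & Horodecki [21] gave configurations whose noncontextual bound is $\frac12+O(d^{-1/2}\log d)$ times the quantum value. Li, Gupta & Ganesh [14] found the exact success probability $4/5$ for a four-qubit Pauli configuration. We know of no earlier bound of exponential order for arbitrary value assignments.

The word "arbitrary" matters. In [1, 4, 11], two orthogonal vectors may never both be true. Under that rule, exponential decay follows at once from a theorem of Frankl & Rödl [9], which Buhrman, Cleve & Wigderson [5] also used to bound the cost of classical simulation. An experiment need not obey the rule, since two orthogonal vectors need not be eigenvectors of a common sharp quantity. Indeed, projections of rank one alone give no decay (Example 2.4(i)). We must use the exponentially many other spectral projections of a quantity.

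Section 3 reduces the problem to measurable assignments. Sections 4–6 prove the hitting theorem, and Section 7 combines it with the Frankl–Rödl theorem. The hitting argument takes the idea of growth by repeated unions from Lueker's [15] work on random subset sums, and its density increment form from [9]. It uses an inequality of Barthe, Cordero-Erausquin, Ledoux & Maurey [3], and adapts a subadditivity argument of Kindler & O'Donnell [12] from Gaussian space to the orthogonal group.

Throughout, $\mu$ is the Haar probability measure of the group at hand. The letters $c,C$ denote positive absolute constants that may change from line to line; indexed constants stay fixed.

## 2 Sharpness

> *For many are called, but few are chosen.*
> Matthew 22:14

We recall [18, Definition 8.1] for a system with $d$ levels. The symbol ? marks a missing value. Operations on it return ?, except that $0\cdot{?}=0$.

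**2.1 Definition.**

(i) An **experiment** is a map $v:\mathbb C^{d\times d}\to\mathbb C\cup\{?\}$ such that $v(\lambda+\lambda'f)=\lambda+\lambda'v(f)$ for $\lambda,\lambda'\in\mathbb C$, and $v(f)\in\mathbb R\cup\{?\}$ for Hermitian $f$.

(ii) Let $E$ be a set of Hermitian matrices that contains the real scalars and is closed under squares, existing inverses, and sums and differences of commuting elements. It is **sharp** in $v$ if $v$ is real on $E$ and
$$v(f^2)=v(f)^2,\qquad v(f^{-1})=v(f)^{-1},\qquad v(f+\lambda g)=v(f)+\lambda v(g)$$
for $f,g\in E$ and $\lambda\in\mathbb R$, where $f$ is invertible in the second rule and $fg=gf$ in the third. A Hermitian quantity is **sharp** in $v$ if it lies in some sharp set.

A Hermitian $f$ is sharp iff it has an eigenvalue $\lambda$ with
$$v(p(f))=p(\lambda)\quad\text{for all real polynomials }p.\tag{1}$$
Necessity follows from [18, Proposition 8.4 and Theorem 8.5]. Conversely, (1) makes the real polynomials in $f$ a sharp set. For nondegenerate $f$, condition (1) leads to a property of the eigenbasis.

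**2.2 Definition.** An **assignment** is any map $\chi$ from the orthogonal projections of $\mathbb C^d$ to $\{0,1\}$. For a basis $U=(u_1,\dots,u_d)\in U(d)$ and $T\subseteq\{1,\dots,d\}$, put $P_T(U)=\sum_{i\in T}u_iu_i^*$. The basis is **sharp** for $\chi$, with **outcome** $j$, if for all $T$,
$$\chi(P_T(U))=1\iff j\in T.$$

Our main result is the following.

**2.3 Theorem.** *There is an absolute constant $c>0$ with the following property. Let $d\ge3$, and equip the Hermitian $d\times d$ matrices with a unitarily invariant probability distribution under which the spectrum is almost surely simple.*

*(i) For every experiment $v$, every Borel set of quantities that are sharp in $v$ has probability at most $e^{-cd}$.*

*(ii) There is an experiment whose sharp Hermitian quantities form a Borel set of probability $d\,2^{1-d}$.*

*Proof.* Write the random matrix as $UDU^*$, where $D$ is diagonal and $U$ is Haar distributed and independent of $D$.

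(i) Put $\chi(P)=1$ iff $v(P)=1$. If $D$ has simple spectrum, each $P_T(U)$ is a real polynomial in $UDU^*$. By (1), sharpness of $UDU^*$ therefore implies that $U$ is sharp for $\chi$. The assertion follows by applying Theorem 7.2 below for each fixed $D$.

(ii) We use Appleby's cap [1]. Fix a unit vector $\varphi$. Put $v(f)=\lambda$ if $f$ is normal and has an eigenvalue $\lambda$ whose spectral projection $P$ satisfies $\varphi^*P\varphi>\frac12$, and put $v(f)={?}$ otherwise. This is an experiment. Every Hermitian $f$ with a value satisfies (1), since passing to $p(f)$ can only merge eigenspaces.

These $f$ form the union over $k$ of the closed sets of matrices having a unit eigenvector $u$ with $|\varphi^*u|^2\ge\frac12+\frac1k$. The $d$ events $|\varphi^*u_i|^2>\frac12$ are disjoint, and each has probability $2^{1-d}$. □

The theorem applies, for instance, to the Gaussian unitary ensemble. Part (i) bounds the union of all sharp sets of an experiment, hence also each single one. Part (ii) concerns this union, which need not itself be a sharp set.

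**2.4 Examples.**

(i) **Rank one does not suffice.** Put $\chi(uu^*)=1$ iff $|\varphi^*u|^2>(\log d)/d$. For a random basis, the numbers $|\varphi^*u_i|^2$ are distributed as the spacings of $d-1$ uniform points in $[0,1]$. The number of spacings above this threshold is asymptotically Poisson with mean $1$. So a fraction tending to $1/e$ of all bases contains exactly one vector of value $1$.

(ii) **Multiplicities matter.** Let $d$ be odd. Give a normal matrix with exactly one eigenvalue of odd multiplicity that eigenvalue as its value, and give all other matrices the value ?. Then every Hermitian matrix with a value is sharp. Thus a large number of distinct eigenvalues does not by itself force a small probability.

## 3 Measurability

> *Birds of a feather flock together.*
> Proverb

Nonmeasurable assignments have been proposed as a way around no-go theorems; see Pitowsky [20]. They give no advantage in our problem, because nearby sharp bases tend to have the same outcome. To show this we use the eight-vector configuration of Kochen & Specker [13] and Clifton [7], which can be placed arbitrarily close to a single basis.

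**3.1 Proposition.** *Let $d\ge3$, and let $\mathcal U$ be a neighbourhood of $1$ in $U(d)$. There are a neighbourhood $\mathcal U'\subseteq\mathcal U$ of $1$ and $7d(d-1)$ Borel maps $h_k:\mathcal U'\to\mathcal U$ with the following property. If $g\in\mathcal U'$, and the bases $U$, $Ug$ and all $Uh_k(g)$ are sharp for an assignment $\chi$, then $U$ and $Ug$ have the same outcome.*

*Proof.* We construct seven maps for each ordered pair of distinct outcomes. By symmetry it suffices to exclude outcome $1$ for $U$ together with outcome $2$ for $Ug$. After conjugating $\chi$, we may take $U=1$. Call a nonzero vector true if the projection onto it has value $1$.

For small $\theta\ge0$, consider in $\mathbb R^3\subseteq\mathbb C^d$ the vectors
$$u=(1,-\theta^2,\theta),\qquad x_1=(\theta^2,1,0),\qquad x_2=(0,1,\theta),$$
$$u'=(\theta^2,1,\theta),\qquad y_1=(1,-\theta^2,0),\qquad y_2=(0,-\theta,1).$$
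The pairs $(u,x_1)$, $(u,x_2)$, $(u',y_1)$, $(u',y_2)$ are orthogonal. Complete each to an orthogonal triple in $\mathbb R^3$, and add the orthogonal triples
$$(y_1,x_1,e_3),\qquad(e_1,x_2,y_2),\qquad(e_1,e_2,e_3).$$
Normalizing and appending $e_4,\dots,e_d$ gives seven bases. With suitable order and signs, they tend to $1$ as $\theta\to0$.

Suppose all seven are sharp, and $u,u'$ are both true. Then $x_1,x_2,y_1,y_2,e_4,\dots,e_d$ are false. Hence both $e_3$ and $e_1$ are true, which is impossible.

After normalization, the inner product of $u$ and $u'$ is $\theta^2/(1+\theta^2+\theta^4)$. For $g$ near $1$, choose the small $\theta$ that makes it equal to $|e_1^*ge_2|$, and choose a phase $\zeta$ with $\zeta e_1^*ge_2\ge0$. Let $M$ and $M'$ be the Gram–Schmidt orthonormalizations of $(e_1,\zeta ge_2,e_3,\dots,e_d)$ and $(u,u',e_3,\dots,e_d)$.

Then $MM'^{-1}$ maps the rays of $u,u'$ to those of $e_1,ge_2$, and it approaches the diagonal unitary matrices as $g\to1$. Apply it to the seven bases, and change the phases of the columns to make the diagonal entries positive. The resulting bases are Borel functions of $g$ and tend to $1$ as $g\to1$. If they are all sharp, then $e_1$ and $ge_2$ are not both true. □

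**3.2 Theorem.** *Let $d\ge3$ and $\epsilon>0$, and let $S$ be a Borel set of bases that are sharp for an arbitrary assignment $\chi$. There is a Borel assignment whose sharp bases have measure at least $\mu(S)-\epsilon$.*

*Proof.* Let $S'\subseteq S$ be a Borel set of positive measure. Translation is continuous in $L^1$, so there is a neighbourhood $\mathcal U$ of $1$ with
$$\mu\{U\in S': Uh\notin S'\}\le\frac{\mu(S')}{16d^2}\qquad\text{for all }h\in\mathcal U.$$
Take $\mathcal U'$ and $h_k$ from Proposition 3.1. For each $g\in\mathcal U'$, at least half of the $U\in S'$ satisfy $Ug\in S'$ and $Uh_k(g)\in S'$ for all $k$. By Fubini's theorem, some $U$ satisfies this for a Borel set of $g$ of positive measure. The corresponding bases $Ug$ all have the same outcome.

Thus every Borel subset of $S$ of positive measure contains one of positive measure with constant outcome. By exhaustion and inner regularity, there are compact sets $S_1,\dots,S_d\subseteq S$, with outcome $j$ on $S_j$, of total measure at least $\mu(S)-\epsilon$.

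Put $\chi'(P)=1$ iff $P=P_T(U)$ for some $j\in T$ and $U\in S_j$. These projections form a compact set, so $\chi'$ is Borel. We have $\chi'\le\chi$, with equality on all $P_T(U)$ with $U\in\bigcup_jS_j$. Hence these bases are sharp for $\chi'$. □

## 4 Random frames

> *Many hands make light work.*
> Proverb

The graphs of the orthogonal matrices $A\,\mathrm{diag}(\pm1)W^T$, for fixed $A$ and $W$, are spanned by subsets of a single orthonormal basis. This turns our problem into one about sign changes in the orthogonal group. In Sections 4–6, all sets and functions are Borel.

**4.1 Definition.** Let $A,W$ be independent Haar elements of $O(r)$, with columns $a_i,w_i$. Let $\sigma$ be the uniform distribution on pairs $(w,a)$ of unit vectors in $\mathbb R^r$.

(i) For $\varepsilon\in\{\pm1\}^r$, put $V_\varepsilon=A\,\mathrm{diag}(\varepsilon)W^T$, so that $V_\varepsilon w_i=\varepsilon_ia_i$. The **miss probability** of $B\subseteq O(r)$ is
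$$\alpha(B)=\Pr(V_\varepsilon\notin B\text{ for all }\varepsilon).$$

(ii) Choose $M_w\in O(r)$, Borel in $w$, with $M_we_1=w$, and put
$$B^\pm_{wa}=\{V'\in O(r-1): M_a(\pm1\oplus V')M_w^T\in B\}.$$
The set $B_{wa}=B^+_{wa}\cup B^-_{wa}$ is the **link** of $B$ at $(w,a)$.

Clearly $\alpha(B)\le1-\mu(B)$. For a Haar element $V$,
$$\mu(B^\pm_{wa})=\Pr(V\in B\mid Vw=\pm a).\tag{2}$$
Given $(w_1,a_1)=(w,a)$, we have $A=M_a(1\oplus A')$ and $W=M_w(1\oplus W')$ with independent Haar elements $A',W'$ of $O(r-1)$. Therefore
$$\Pr(V_\varepsilon\notin B\text{ for all }\varepsilon\mid w_1=w,\ a_1=a)=\alpha(B_{wa}).\tag{3}$$

Conditioning on a symmetric event hardly affects one pair of columns, even when the event is exponentially unlikely. We deduce this from the inequality
$$\int_{SO(r)}\prod_{i=1}^r g_i(Ae_i)\,d\mu(A)\le\prod_{i=1}^r\|g_i\|_2\tag{4}$$
of [3, Section 3.2.1], valid for nonnegative functions $g_i$ on the unit sphere with its uniform probability measure. Multiplying $A$ on the left by a fixed reflection shows that (4) also holds on $O(r)$. The deduction is the usual duality with entropy inequalities; cf. Carlen & Cordero-Erausquin [6]. Put $\omega(x)=\min(x^2,|x|)$.

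**4.2 Proposition.** *Let $\Omega$ be an event for $(A,W)$ of probability $p>0$, invariant under simultaneous permutations of the columns. Let $\nu=\rho\,\sigma$ be the law of $(w_1,a_1)$ given $\Omega$. Then*

*(i) $\nu(E)\le2\sigma(E)+\frac2r\log\frac1p$ for every set $E$ of pairs;*

*(ii) $\int\omega(\rho-1)\,d\sigma\le\frac8r\log\frac1p$.*

*Proof.* For a bounded function $\psi$, applying (4) to $A$ and then to $W$ gives
$$\mathbb E\exp\Big(\tfrac12\sum_i\psi(w_i,a_i)\Big)\le\Big(\int e^\psi d\sigma\Big)^{r/2}.$$
Conditioning on $\Omega$ increases the left side by at most the factor $1/p$. By symmetry and Jensen's inequality,
$$\int\psi\,d\nu\le\frac2r\log\frac1p+\log\int e^\psi d\sigma.$$
For (i), take $\psi=1_E$. For (ii), take $\psi=\frac12\min(1,\rho-1)$. Since $e^\psi\le1+\psi+\psi^2$, we get
$$\int\big(\psi(\rho-1)-\psi^2\big)\,d\sigma\le\frac2r\log\frac1p,$$
and the integrand is at least $\frac14\omega(\rho-1)$. □

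## 5 Boundaries

> *Good fences make good neighbors.*
> Robert Frost, 1914

Changing one sign multiplies $V_\varepsilon$ on the right by a reflection $R_w=1-2ww^T$. We need to know that every set has many points at which a fixed proportion of all reflections crosses its boundary.

**5.1 Definition.** For $B\subseteq O(r)$ with $0<\mu(B)<1$, put
$$\beta=\mu(B),\qquad b=\min(\beta,1-\beta),\qquad L=\log(1/b).$$
The **sensitivity** $s(V)$ is the probability, over a uniform unit vector $w$, that exactly one of $V$ and $VR_w$ lies in $B$.

We first compare reflections with the Laplacian. Let $X_{ij}=e_ie_j^T-e_je_i^T$ for $i<j$, and let $N=\binom r2$. For an irreducible unitary representation $\pi$ of $O(r)$, let $\tau$ be the normalized trace. Let $H_{ij}$ be the Hermitian operator with $\pi(e^{\theta X_{ij}})=e^{\mathrm i\theta H_{ij}}$; its eigenvalues are integers. By Schur's lemma,
$$\sum_{i<j}H_{ij}^2=\Lambda_\pi,\qquad\mathbb E_w\,\pi(R_w)=\lambda_\pi$$
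are scalars, and $\lambda_\pi=\tau(\pi(R_w))$ for every $w$. Put $x_\pi=\min(1,\Lambda_\pi/N)$.

**5.2 Proposition.** *Let $r\ge8$. Then*

*(i) $1-\lambda_\pi\ge x_\pi/52$;*

*(ii) $1-\lambda_\pi\le2x_\pi$ if $\lambda_\pi\ge0$.*

*Proof.* Put $H=H_{12}$ and $H'=H_{34}$. Let $m$ be a uniformly chosen eigenvalue of $H$, counted with multiplicity. Then $y:=\mathbb Em^2=\Lambda_\pi/N$.

(i) The operators $\frac12(H\pm H')$ are spin components of the two commuting copies of $\mathfrak{su}(2)$ in $\mathfrak{so}(4)$. On an irreducible summand for $\mathfrak{so}(4)$, their joint eigenvalues $p,q$ are independent and uniform on sets $\{-j,\dots,j\}$ and $\{-k,\dots,k\}$. For such variables, $5\,\mathbb Ep^4=9(\mathbb Ep^2)^2-\mathbb Ep^2$, and likewise for $q$. Hence
$$6\,\mathbb E(p^2-q^2)^2-\mathbb E(p+q)^4=9(\mathbb Ep^2-\mathbb Eq^2)^2-\mathbb E(p+q)^2.$$
Averaging over the summands gives $\mathbb Em^4\le6\tau(H^2H'^2)+y$.

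The expansion of $\Lambda_\pi^2=\tau\big((\sum H_{ij}^2)^2\big)$ has nonnegative terms. Of these, $N\binom{r-2}2\ge N^2/2$ equal $\tau(H^2H'^2)$. Thus $\mathbb Em^4\le12y^2+y$, and the Cauchy–Schwarz inequality gives
$$\Pr(m\ne0)\ge\frac y{12y+1}\ge\frac{x_\pi}{13}.$$

Every $e^{\theta X_{12}}$ is a product of two reflections. In the norm $\|Z\|^2=\tau(Z^*Z)$, each reflection satisfies $\|1-\pi(R_w)\|^2=2(1-\lambda_\pi)$. By the triangle inequality,
$$2\,\mathbb E(1-\cos\theta m)=\|1-\pi(e^{\theta X_{12}})\|^2\le8(1-\lambda_\pi).$$
Averaging over $\theta\in[0,2\pi]$ gives $\Pr(m\ne0)\le4(1-\lambda_\pi)$, and (i) follows.

(ii) The number $\lambda_\pi^2$ is the mean of $\tau(\pi(R_wR_{w'}))$ over independent $w,w'$. Each $R_wR_{w'}$ is conjugate to some $e^{\theta X_{12}}$. So for $\lambda_\pi\ge0$,
$$1-\lambda_\pi\le1-\lambda_\pi^2\le2\Pr(m\ne0)\le2x_\pi.\qquad\square$$

**5.3 Theorem.** *There are absolute constants $\delta,c_0\in(0,1)$ such that, whenever $r\ge8$ and $L\le r$,*
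$$\mu\{V:s(V)\ge\delta\}\ge c_0\,b\sqrt{L/r}.$$

*Proof.* Passing to the complement, we may assume $\beta\le\frac12$. Let $f=1_B=\sum_\pi f_\pi$ be the Peter–Weyl decomposition, and put
$$\mathcal N(t)=\sum_\pi\min(1,t\Lambda_\pi)\,\|f_\pi\|_2^2.$$

*Step 1: subadditivity (cf. [12]).* We claim that, with an absolute constant $C_0\ge1$,
$$\mathcal N(k^2t)\le C_0\,k\,\mathcal N(t)\qquad(t>0,\ k=1,2,\dots).\tag{5}$$
Let $\gamma$ and the $\gamma_{ij}$ be independent standard Gaussians. Put $g_t=\exp(\gamma\sqrt t\sum\gamma_{ij}X_{ij})$ and $\ell(t)=\mathbb E\,\mu(B\triangle Bg_t)$. Since $g_{k^2t}=g_t^k$, the triangle inequality gives $\ell(k^2t)\le k\,\ell(t)$.

The law of $g_t$ is invariant under conjugation. Hence
$$\ell(t)=2\sum_\pi\mathbb E\big(1-e^{-t\xi_\pi^2/2}\big)\|f_\pi\|_2^2,$$
where $\xi_\pi$ is a uniformly chosen eigenvalue of $\sum\gamma_{ij}H_{ij}$. We have $\mathbb E\xi_\pi^2=\Lambda_\pi$. Wick's formula and the inequality $|\tau(YZYZ)|\le\tau(Y^2Z^2)$ for Hermitian $Y,Z$ give $\mathbb E\xi_\pi^4\le3\Lambda_\pi^2$. By the Paley–Zygmund inequality, $\Pr(\xi_\pi^2\ge\Lambda_\pi/2)\ge\frac1{12}$. Therefore $c\,\mathcal N(t)\le\ell(t)\le\mathcal N(t)$, which proves (5).

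*Step 2: from mean sensitivity to large sensitivity.* Put $\mathcal N_0=\mathcal N(1/N)=\sum x_\pi\|f_\pi\|_2^2$ and $k=\lceil2C_0\rceil$. By (5), the terms with $x_\pi\le k^{-2}$ contribute at most $k^{-2}\mathcal N(k^2/N)\le\mathcal N_0/2$ to this sum. Hence $\sum x_\pi^2\|f_\pi\|_2^2\ge c\,\mathcal N_0$.

Since $s(V)=|f(V)-\mathbb E_wf(VR_w)|$, Proposition 5.2(i) gives
$$\mathbb Es^2=\sum_\pi(1-\lambda_\pi)^2\|f_\pi\|_2^2\ge c\,\mathcal N_0.$$
Use Proposition 5.2(ii) for $\lambda_\pi\ge0$, and $1-\lambda_\pi\le(1-\lambda_\pi)^2$ for $\lambda_\pi<0$. This gives
$$\mathbb Es=2\sum_\pi(1-\lambda_\pi)\|f_\pi\|_2^2\le4\mathcal N_0+2\,\mathbb Es^2\le C_1\mathbb Es^2.$$
Take $\delta=1/(2C_1)$. From $\mathbb Es^2\le\delta\,\mathbb Es+\mu\{s\ge\delta\}$ we obtain
$$\mu\{s\ge\delta\}\ge\tfrac12\mathbb Es^2\ge c\max(\mathcal N_0,\mathbb Es).\tag{6}$$

*Step 3: the lower bound.* Let $\beta_1\ge\beta_2$ be the relative measures of $B$ in the two components of $O(r)$. If $\beta_1>\frac34$, then $\beta_2<\frac14$. Reflections exchange the components, so $\mathbb Es\ge\frac12$, and (6) finishes the proof.

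Otherwise $\beta\le\beta_1\le\min(2\beta,\frac34)$. So $L_1=\log(1/\beta_1)$ satisfies $L_1\ge L/4$ and $L_1\ge\log\frac43$.

In the metric that makes the $X_{ij}$ orthonormal, each component has Ricci curvature $\varrho=(r-2)/2$. By the theorem of Bakry & Émery [2], the heat semigroup $P_t$ on a component, with normalized measure, satisfies
$$\|P_tg\|_2\le\|g\|_{1+e^{-2\varrho t}}.$$
For $t=1/(\varrho L_1)$, on the component where $B$ has relative measure $\beta_1$, this gives
$$\|P_tf\|_2^2\le\beta_1^{1+\tanh(1/L_1)}\le e^{-1/4}\beta_1.$$
On the other component, $P_t$ is a contraction. As $P_tf_\pi=e^{-t\Lambda_\pi}f_\pi$, we find on $O(r)$ that
$$\mathcal N(2t)\ge\|f\|_2^2-\|P_tf\|_2^2\ge c\beta.$$
Finally, $2tN\le16r/L$. Applying (5) with $k=\lceil4\sqrt{r/L}\,\rceil\le5\sqrt{r/L}$ yields $\mathcal N_0\ge c\beta\sqrt{L/r}$. Now (6) gives the assertion. □

It follows that the two halves of a link differ noticeably for a fixed proportion of all pairs.

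**5.4 Corollary.** *There are $c_1,c_2>0$ such that, for large $r$ and $L\le c_1r$, the set*
$$\Gamma=\big\{(w,a):\mu(B^+_{wa}\triangle B^-_{wa})\ge c_2\,b\sqrt{L/r}\,\big\}$$
*satisfies $\sigma(\Gamma)\ge c_2$.*

*Proof.* Take $c_1=\delta/16$ and $c_2=c_0\delta/8$, and suppose $\sigma(\Gamma)<c_2$. Put $V=AW^T$ and $Z=\{s\ge\delta\}$. Then $V$ and $w_1$ are independent, and $a_1=Vw_1$. Let $\mathcal S$ be the event that exactly one of $V$ and $VR_{w_1}$ lies in $B$. By Definition 4.1,
$$\Pr(\mathcal S\mid w_1=w,\ a_1=a)=\mu(B^+_{wa}\triangle B^-_{wa}).$$
For large $r$, Theorem 5.3 gives $\log(1/\mu(Z))\le2c_1r$. Proposition 4.2(i), for the event $V\in Z$, then shows
$$\Pr\big((w_1,a_1)\in\Gamma\mid V\in Z\big)\le2\sigma(\Gamma)+4c_1\le\delta/2.$$
But $\Pr(\mathcal S\mid V\in Z)\ge\delta$. Hence
$$c_2\,b\sqrt{L/r}\ \ge\ \Pr\big(\mathcal S,\ (w_1,a_1)\notin\Gamma\big)\ \ge\ \tfrac\delta2\,\mu(Z)\ \ge\ \tfrac12c_0\delta\,b\sqrt{L/r},$$
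a contradiction. □

## 6 Hitting

> *Constant dripping wears away a stone.*
> Proverb

By (3), passing to a link preserves the miss probability on average. By Corollary 5.4, it increases the measure. This cannot go on for long, because $\alpha\le1-\mu$. We combine the two effects in one quantity.

**6.1 Definition.** Define the increasing function $h:(0,1)\to\mathbb R$ by
$$h(x)=-h(1-x)=\sqrt{\log\tfrac1{1-x}}-\sqrt{\log2}\qquad(x\ge\tfrac12).$$
Given $\eta>0$ and an integer $n$, the **potential** of $B\subseteq O(r)$ is
$$\Theta(B)=\alpha(B)\exp\big(\eta\sqrt n\,h(\mu(B))\big),$$
with $\Theta(B)=0$ if $\mu(B)\in\{0,1\}$.

In the notation of Definition 5.1, $h'(\beta)=1/(2b\sqrt L)$. The function $\log h'$ is locally Lipschitz, and its derivative at $\beta\neq\frac12$ has modulus at most $1/b$.

**6.2 Proposition.** *There is $c_3>0$ such that the following holds for all sufficiently small $\eta$ and all $n\ge n_0(\eta)$. If $n/2\le r\le n$ and $B\subseteq O(r)$ satisfies $\Theta(B)\ge e^{-2\eta^2n}$, then*

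*(i) $L\le9\eta^2n$, $\ \alpha(B)\ge e^{-4\eta^2n}$, and $\Theta(B)\le e^{\eta^2n}$;*

*(ii) some link satisfies $\Theta(B_{wa})\ge(1+c_3\eta)\Theta(B)$.*

*Proof.* (i) If $\beta\le\frac12$, then $\Theta(B)\le\alpha(B)\le1$ and $\sqrt L\le2\eta\sqrt n+\sqrt{\log2}$. This gives the assertions for large $n$. If $\beta\ge\frac12$, then $\alpha(B)\le e^{-L}$, so
$$-2\eta^2n\le\log\Theta(B)\le-L+\eta\sqrt{nL}\le\eta^2n/4.$$
Hence $L\le4\eta^2n$ and $\alpha(B)\ge\Theta(B)e^{-\eta\sqrt{nL}}\ge e^{-4\eta^2n}$.

(ii) All integrals below are with respect to $\sigma$, and the constants $C$ do not depend on $\eta$. Put
$$q=\eta\sqrt n\,h'(\beta)=\frac{\eta\sqrt n}{2b\sqrt L},\qquad u(w,a)=q\big(\mu(B^+_{wa})-\beta\big).$$
By (i), $qb\ge\frac16$. By (2), $\int u=0$.

Apply Proposition 4.2(ii) to the event that $AW^T$ lies in the smaller of $B$ and its complement. This event has probability $b$, and $|\rho-1|=|u|/(qb)$. Multiplying the resulting inequality by $(qb)^2=\eta^2n/(4L)$ gives
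$$\int\min(u^2,\,qb\,|u|)\le4\eta^2.$$
Thus $\int\omega(u)\le24\eta^2$. The function $y(w,a)=\frac12(u(w,a)+u(w,-a))$ therefore satisfies $\int y=0$ and $\int\omega(y)\le48\eta^2$. With $E=\{|y|>\frac1{24}\}$, we get
$$\sigma(E)+\int_E|y|+\int_{E^c}y^2\le C\eta^2.\tag{7}$$

For small $\eta$, part (i) gives $L\le c_1r$, so Corollary 5.4 applies. Since
$$\mu(B_{wa})=\tfrac12\big(\mu(B^+_{wa})+\mu(B^-_{wa})+\mu(B^+_{wa}\triangle B^-_{wa})\big)$$
and $\mu(B^-_{wa})=\mu(B^+_{w,-a})$, we obtain
$$q\big(\mu(B_{wa})-\beta\big)\ge z:=y+\tfrac14c_2\eta\,1_\Gamma.\tag{8}$$

On $E^c$ we have $|z|\le\frac1{12}$ for small $\eta$, and so $|z|/q\le b/2$. Between $\beta$ and $\beta+z/q$, the function $\log h'$ varies by at most $2|z|/(qb)\le12|z|$. Consequently $\eta\sqrt n\,(h(\beta+z/q)-h(\beta))=z+O(z^2)$, and
$$\exp\big(-\eta\sqrt n\,(h(\beta+z/q)-h(\beta))\big)\le1-z+Cz^2\qquad\text{on }E^c.\tag{9}$$

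Now put $c_3=c_2^2/8$, and suppose that (ii) fails. Then (8), (9) and the monotonicity of $h$ give
$$\frac{\alpha(B_{wa})}{\alpha(B)}\le(1+c_3\eta)(1-z+Cz^2)\qquad\text{on }E^c.$$
(For a link of measure $1$, the left side vanishes.) By (3), the left side is the density of the law $\nu$ of $(w_1,a_1)$, given that all $V_\varepsilon$ miss $B$. Integrating, and using (7), $\int y=0$ and $\sigma(\Gamma)\ge c_2$, we find
$$\nu(E^c)\le(1+c_3\eta)\big(1-\tfrac14c_2^2\eta+C\eta^2\big)\le1-c_3\eta+C\eta^2.$$
On the other hand, Proposition 4.2(i), together with (i) and (7), gives $\nu(E)\le C\eta^2$. For small $\eta$, these two bounds contradict $\nu(E)+\nu(E^c)=1$. □

**6.3 Theorem.** *There is an absolute constant $\kappa\in(0,1)$ such that, for all large $n$ and all $B\subseteq O(n)$,*
$$\mu(B)\ge e^{-\kappa n}\quad\Longrightarrow\quad\alpha(B)<e^{-\kappa n}.$$

*Proof.* Fix a small $\eta$, and put $\kappa=\eta^2$. Suppose that both $\mu(B)$ and $\alpha(B)$ are at least $e^{-\kappa n}$. Then $h(\mu(B))\ge-\eta\sqrt n$, so $\Theta(B)\ge e^{-2\eta^2n}$.

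Apply Proposition 6.2(ii) $\lfloor n/2\rfloor$ times, and apply Proposition 6.2(i) to the last set obtained. This gives
$$(1+c_3\eta)^{\lfloor n/2\rfloor}\le e^{3\eta^2n}.$$
If $\eta$ is small compared with $c_3$, this is false for large $n$. □

## 7 The no-go theorem

> *No man can serve two masters.*
> Matthew 6:24

We use the following result of Frankl & Rödl [9, Theorem 1.11]. There is $\gamma>0$ such that, for all large $m$ divisible by $4$, a subset of $\{\pm1\}^m$ without two orthogonal vectors has at most $e^{-\gamma m}2^m$ elements.

The hitting theorem lets us apply it. It shows that a vector which is often the outcome of a sharp basis nearly determines the values of the graph projections that contain or annihilate it. Two orthogonal vectors then make incompatible demands on the same projection.

**7.1 Theorem.** *For large $n$ and every Borel function $F:O(n)\to\{\pm1\}$,*
$$\Pr\big(F(V_\varepsilon)=\varepsilon_1\text{ for all }\varepsilon\big)\le e^{-cn}.$$

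*Proof.* Put $\epsilon=e^{-\kappa(n-1)}$. Let $Y$ be the set of pairs $(w,a)$ such that, for a Haar element $V$,
$$\Pr(F(V)=-1\mid Vw=a)<\epsilon\quad\text{and}\quad\Pr(F(V)=1\mid Vw=-a)<\epsilon.$$
Call the event in the theorem $\mathcal D$. Given $(w_1,a_1)=(w,a)$, it forces all matrices $A'\mathrm{diag}(\varepsilon')W'^T$ to miss both $\{F=-1\}^+_{wa}$ and $\{F=1\}^-_{wa}$. If $(w,a)\notin Y$, then by (2) one of these two sets has measure at least $\epsilon$. So Theorem 6.3, in dimension $n-1$, gives
$$\Pr(\mathcal D)\le\epsilon+\sigma(Y).\tag{10}$$

Let $m$ be the largest multiple of $4$ not exceeding $\kappa n/4$. Regard $X=m^{-1/2}\{\pm1\}^m$ as a set of unit vectors in $\mathbb R^n$. The random subset
$$X'=\{x\in X:(Wx,Ax)\in Y\}$$
has expected size $\sigma(Y)2^m$.

Let $x,y\in X$ be orthogonal, and put $V=AR_yW^T$. Then $V$ is Haar distributed and independent of $W$, and
$$V(Wx)=Ax,\qquad V(Wy)=-Ay.$$
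Given $(Wx,Ax)$, the matrix $V$ is therefore uniform subject to the first equation. Given $(Wy,Ay)$, it is uniform subject to the second. By the definition of $Y$,
$$\Pr(x\in X',\ F(V)=-1)\le\epsilon,\qquad\Pr(y\in X',\ F(V)=1)\le\epsilon.$$
Hence $\Pr(x,y\in X')\le2\epsilon$.

Except with probability $2\cdot4^m\epsilon$, the set $X'$ thus contains no orthogonal pair. The Frankl–Rödl theorem gives
$$\sigma(Y)\le e^{-\gamma m}+2\cdot4^m\epsilon.$$
Since $4^m\le e^{\kappa n/2}$, the assertion follows from (10). □

We can now supply the statement used in the proof of Theorem 2.3(i).

**7.2 Theorem.** *For every $d\ge3$ and every assignment $\chi$ on $\mathbb C^d$, every Borel set $S$ of sharp bases satisfies $\mu(S)\le e^{-cd}$.*

*Proof.* First let $d$ be large. By Theorem 3.2, we may assume that $\chi$ is Borel and that $S$ consists of all its sharp bases. By symmetry, those with outcome $1$ have measure $\mu(S)/d$.

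Put $n=\lfloor d/2\rfloor$. For $A,W\in O(n)$, let $Q(A,W)$ be the orthonormal basis consisting of the vectors
$$2^{-1/2}(w_i,\pm a_i)\in\mathbb C^n\oplus\mathbb C^n,\qquad i=1,\dots,n,$$
together with $e_d$ if $d$ is odd. Let its first vector be $2^{-1/2}(w_1,a_1)$.

For Haar distributed $U\in U(d)$, the basis $UQ(A,W)$ is Haar distributed. So we can fix $U$ such that, with probability at least $\mu(S)/d$ over $(A,W)$, the basis $UQ(A,W)$ is sharp with outcome $1$.

For $V\in O(n)$, let
$$\Pi(V)=\frac12\begin{pmatrix}1&V^T\\V&1\end{pmatrix}$$
be the projection onto the graph of $V$, extended by zero if $d$ is odd. Put $F(V)=2\chi(U\Pi(V)U^*)-1$. The graph of $V_\varepsilon$ is spanned by the vectors $(w_i,\varepsilon_ia_i)$. So if $UQ(A,W)$ is sharp with outcome $1$, then $F(V_\varepsilon)=\varepsilon_1$ for all $\varepsilon$. Theorem 7.1 gives $\mu(S)\le d\,e^{-cn}$, which proves the claim for large $d$.

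For the finitely many remaining $d$, we use Appleby's averaging argument [1]. By the Kochen–Specker theorem (see [13], or Gleason [10] and compactness), there are finitely many bases $U_1,\dots,U_k$ of $\mathbb C^d$ that are not all sharp for any one assignment. Hence no $U\in U(d)$ has all $UU_i\in S$, and so $\mu(S)\le1-1/k$. Decreasing $c$ covers these dimensions. □

**7.3 Corollary.**

*(i) Consider a unitarily invariant distribution of Hermitian matrices with exactly $k\ge3$ distinct eigenvalues, all of the same multiplicity. In every experiment, every Borel set of sharp quantities has probability at most $e^{-ck}$, whatever the dimension.*

*(ii) For $d\ge3$, consider families of experiments, each with a Borel set of sharp Hermitian quantities, such that every Hermitian quantity is sharp in some member. The smallest such family has between $e^{cd}$ and $25^d$ members.*

*Proof.* (i) Write the matrix as $U(GDG^*\otimes1)U^*$, with independent Haar elements $U\in U(d)$ and $G\in U(k)$. For fixed $U$ and $D$, apply Theorem 7.2 in dimension $k$ to the assignment that gives $P$ the value $1$ iff $v(U(P\otimes1)U^*)=1$.

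(ii) The lower bound follows from Theorem 2.3(i). For the upper bound, use the experiments from Theorem 2.3(ii), with $\varphi$ ranging over a $\frac12$-net of the unit sphere of $\mathbb C^d$ of size at most $5^{2d}$. Every unit eigenvector $u$ has a net point with $|\varphi^*u|^2\ge(7/8)^2>\frac12$. □

## 8 Epilogue

A single experiment can make a dense set of quantities sharp, but only an exponentially small fraction of them. A measurable hidden-variable description that gives sharp values to all quantities must therefore switch between experiments according to the quantity chosen. By Corollary 7.3(ii), the necessary switch carries on the order of $d$ bits. This strengthens the case made in [18] against sharpness as a general requirement on reference values.

Two questions remain open. We have not determined the constant in the exponent, and the one our proof gives is small. Also, our theorem concerns Haar measure; it does not provide a finite list of bases of which at most a fraction $e^{-cd}$ can be sharp.

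## References

[1] D.M. Appleby, The Bell–Kochen–Specker theorem, Stud. Hist. Philos. Mod. Phys. 36 (2005), 1–28.

[2] D. Bakry and M. Émery, Diffusions hypercontractives, pp. 177–206 in: Séminaire de Probabilités XIX, Lecture Notes in Math. 1123, Springer, Berlin 1985.

[3] F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey, Correlation and Brascamp–Lieb inequalities for Markov semigroups, Int. Math. Res. Not. 2011, 2177–2216. arXiv:0907.2858.

[4] I. Bengtsson, Gleason, Kochen–Specker, and a competition that never was, 2012. arXiv:1210.0436.

[5] H. Buhrman, R. Cleve and A. Wigderson, Quantum vs. classical communication and computation, Proc. 30th ACM Symp. Theory of Computing (1998), 63–68.

[6] E.A. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp–Lieb type inequalities, 2007. arXiv:0710.0870.

[7] R. Clifton, Getting contextual and nonlocal elements-of-reality the easy way, Amer. J. Phys. 61 (1993), 443–447.

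[8] R. Clifton and A. Kent, Simulating quantum mechanics by non-contextual hidden variables, Proc. Roy. Soc. A 456 (2000), 2101–2114.

[9] P. Frankl and V. Rödl, Forbidden intersections, Trans. Amer. Math. Soc. 300 (1987), 259–286.

[10] A.M. Gleason, Measures on the closed subspaces of a Hilbert space, J. Math. Mech. 6 (1957), 885–893.

[11] H. Granström, An incomplete Kochen–Specker colouring, 2006. quant-ph/0612103.

[12] G. Kindler and R. O'Donnell, Gaussian noise sensitivity and Fourier tails, Proc. 27th IEEE Conf. Computational Complexity (2012), 137–147.

[13] S. Kochen and E.P. Specker, The problem of hidden variables in quantum mechanics, J. Math. Mech. 17 (1967), 59–87.

[14] Z. Li, A. Gupta and V. Ganesh, Contextuality degrees of the four-qubit Pauli space and its quadrics, 2026. arXiv:2610.26465.

[15] G.S. Lueker, Exponentially small bounds on the expected optimum of the partition and subset sum problems, Random Structures Algorithms 12 (1998), 51–62.

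[16] N.D. Mermin, Simple unified form for the major no-hidden-variables theorems, Phys. Rev. Lett. 65 (1990), 3373–3376.

[17] D.A. Meyer, Finite precision measurement nullifies the Kochen–Specker theorem, Phys. Rev. Lett. 83 (1999), 3751–3754.

[18] A. Neumaier, Ensembles and experiments in classical and quantum physics, 2003. quant-ph/0303047.

[19] A. Peres, Two simple proofs of the Kochen–Specker theorem, J. Phys. A 24 (1991), L175–L178.

[20] I. Pitowsky, Deterministic model of spin and statistics, Phys. Rev. D 27 (1983), 2316–2326.

[21] R. Ramanathan, Y. Liu and P. Horodecki, Large violations in Kochen Specker contextuality and their applications, 2021. arXiv:2106.15954.

[22] A.W. Simmons, How (maximally) contextual is quantum mechanics?, 2017. arXiv:1712.03766.
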